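\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\mathrm{Re}\,}

\begin{document}
\title[Minimizers for higher eigenvalues with a drift]{Identification of minimizers for higher eigenvalues of the Dirichlet-Laplacian with a drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine optimal sets for higher Dirichlet eigenvalues of operators with a drift. For $L=-\Delta-x\cdot\nabla$ and the constraint $\int_\Omega e^{|x|^2/2}dx\le c$, we prove that, once $c$ exceeds an explicit threshold depending on $k$ and $N$, the centered ball minimizes $\lambda_k$ if and only if $k=\binom{N+j}{N}$ for some $j$. This includes $k=N+1$. For large $c$ we also find the minimizer of $\lambda_2$: it is unique up to rotations and consists of two convex bodies, mirror images of each other, glued along a disk. Finally we prove the Krahn-Szeg\H o inequality for non-self-adjoint operators: among all open sets of given volume and all drifts bounded by a given constant, the real part of the second eigenvalue is minimized by two equal balls with radial drifts.
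\end{abstract}

\maketitle

\section{Introduction}
Let $N\ge2$ and consider the eigenvalue problem
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
-\Delta u-x\cdot\nabla u=\lambda u&\mbox{in }\Omega\\
u=0&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
It is self-adjoint with respect to the measure $dm_N=e^{|x|^2/2}dx$, and for every nonempty quasi-open set $\Omega\subset\R^N$ it has a sequence of eigenvalues $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ Brandolini, Chiacchio, Henrot and Trombetti \cite{BCHT} proved that
\begin{equation}\label{min}
\min\{\lambda_k(\Omega):\ \Omega\mbox{ quasi-open},\ m_N(\Omega)\le c\}
\end{equation}
is attained for all $k$ and $c$. For $k=1$ the solution is the ball centered at the origin, by the isoperimetric inequality of \cite{BMP,RCBM}. The shape of the solution for every other $k$, starting from $k=2$, is left open in \cite{BCHT}.

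We denote by $B_R$ the centered ball of radius $R$, by $|\Omega|$ the Lebesgue measure, and we set
$$
k_j=\binom{N+j}{N},\qquad j=0,1,2,\dots
$$
Thus $k_1=N+1$, and in the plane $k_j=1,3,6,10,\dots$ Our first two results solve \eqref{min}, for large $c$, when $k=k_j$ and when $k=2$.

\begin{theorem}\label{ball}
Let $k\ge1$, let $j$ be the least integer such that $k\le k_j$, and let
$$
c=m_N(B_R)\qquad\mbox{with}\qquad R\ge\sqrt{4j+2N+4}+5.
$$
\begin{itemize}
\item[(i)] If $k=k_j$, then $B_R$ is the only solution to \eqref{min}, up to sets of measure zero. More generally, $\lambda_k(\Omega)\ge\lambda_k(B_R)$ for every quasi-open set with $|\Omega|\le|B_R|$, and equality implies $|\Omega\triangle B_R|=0$.
\item[(ii)] If $k<k_j$, then $B_R$ is not a solution to \eqref{min}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{second}
There exists $c_N$ such that, for $c\ge c_N$ and $k=2$, problem \eqref{min} has exactly one solution up to rotations and sets of measure zero. It is the interior of the closure of $K\cup K^-$, where $K$ minimizes $\lambda_1$ among the convex subsets of $\{x_1>0\}$ with $m_N(K)=c/2$, and $K^-$ is its reflection in $\{x_1=0\}$. The set $K$ is a $C^1$ body of revolution which meets $\{x_1=0\}$ along a disk of positive radius. In particular the optimal set is connected and has an inward cusp along the rim of this disk.
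\end{theorem}

In \cite{BCHT} problem \eqref{problem} is presented as a model for the operators studied by Hamel, Nadirashvili and Russ \cite{HNR}. Let $\Omega$ be an open set of finite measure, let $\tau\ge0$, and let
\begin{equation}\label{general}
\LL u=-\diver(A\nabla u)+(b+b_0)\cdot\nabla u+Vu
\end{equation}
with Dirichlet conditions. The coefficients are real, bounded and measurable, and
$$
A=A^T\ge I,\qquad |b|\le\tau,\qquad \diver\, b_0=0,\qquad V\ge0.
$$
The eigenvalues of $\LL$ are in general complex. We denote them by $\lambda_k(\LL)$, ordered by increasing real part and repeated according to algebraic multiplicity. Let $\Lambda_\tau(s)$ be the first Dirichlet eigenvalue of $-\Delta+\tau\frac{x}{|x|}\cdot\nabla$ in the centered ball of volume $s$. The Faber-Krahn inequality of \cite{HNR} states that $\lambda_1(-\Delta+b\cdot\nabla)\ge\Lambda_\tau(|\Omega|)$. Our third result is its counterpart for the second eigenvalue, with no restriction on the parameters.

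\begin{theorem}\label{krahn}
For every operator \eqref{general},
\begin{equation}\label{ks}
\RE\lambda_2(\LL)\ge\Lambda_\tau(|\Omega|/2).
\end{equation}
Equality holds if $\Omega$ is the union of two disjoint equal balls with centers $y_1,y_2$, $\LL=-\Delta+b\cdot\nabla$, and $b=\tau\frac{x-y_i}{|x-y_i|}$ in the $i$-th ball. Conversely, if equality holds, then $\lambda_2(\LL)$ is real and $\Omega$ is such a union up to a set of measure zero; if moreover $\LL=-\Delta+b\cdot\nabla$, then $b$ is the above field.
\end{theorem}

We now compare these statements with the literature. For the Laplacian with a volume constraint, minimizers of $\lambda_k$ exist by \cite{B,MP}. They are one ball for $k=1$ and two equal balls for $k=2$. A long-standing conjecture says that the ball minimizes $\lambda_{N+1}$ (see \cite{H}), and its local minimality is proved in \cite{WK} for $N=2$ and in \cite{DZ} for every $N$. By scaling, Theorem \ref{ball} with $j=1$ is the global statement for $-\Delta-\kappa x\cdot\nabla$, among all sets with the volume of $B_1$, whenever $\sqrt\kappa\ge\sqrt{2N+8}+5$.

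Berger \cite{Be} showed that the disk does not minimize $\lambda_k$ for the Laplacian when $k\ge4$. Hence, for $N=2$ and $j\ge2$, Theorem \ref{ball}(i) is false for small $R$. For the Laplacian it is also conjectured that $\lambda_{k-1}=\lambda_k$ on optimal sets \cite{H}, and it is suspected that their boundaries may have cusps \cite{KL}. With a drift, the first property fails for $k=2$ and for $k=k_j$ with $j\ge2$ even, and cusps do occur. The regularity near such points, for $\lambda_2$ in a box, is studied in \cite{MTV}.

To our knowledge no solution to \eqref{min} with $k\ge2$ was known, and neither was a sharp isoperimetric inequality for a non-principal eigenvalue of \eqref{general}. We do not solve \eqref{min} for small $c$ or for the remaining indices $k$, and our method does not reach the Laplacian without drift.

Theorems \ref{ball} and \ref{second} have a common proof. Given a competitor, we choose a combination of its eigenfunctions having the same low-frequency moments as the eigenfunction of the candidate. On the difference the energy is coercive, and this turns global optimality into a pointwise gradient bound for the candidate. The last step uses a trace estimate familiar from the Bernoulli problem \cite{AC}, and is related to the convex relaxation of Kohn and Strang \cite{KS}. In Theorem \ref{krahn} the classical nodal domain argument is not available, because the eigenfunction $\varphi$ may be complex. We follow instead the moving nodal sets of $\RE(e^{-i\theta}\varphi)$ over one period and differentiate a rearranged norm in $\theta$.

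Section 2 contains the sufficient condition for optimality. Theorems \ref{ball} and \ref{second} are proved in Sections 3 and 4. Section 5 is devoted to a rearrangement inequality, which is used in Section 6 to prove Theorem \ref{krahn}.

\section{Some properties of the harmonic oscillator}

The substitution $v=ue^{|x|^2/4}$ transforms \eqref{problem} into the Dirichlet problem for $-\Delta+|x|^2/4$, whose eigenvalues are $\nu_k(\Omega)=\lambda_k(\Omega)-N/2$. On $\HH=\{v\in H^1(\R^N):|x|v\in L^2\}$ we consider the forms
$$
Q_\nu(v,w)=\int_{\R^N}\Big(\nabla v\cdot\nabla w+\Big(\frac{|x|^2}{4}-\nu\Big)vw\Big)dx,\qquad Q_\nu(v)=Q_\nu(v,v).
$$
For vector-valued functions we sum over the components. In $\R^N$ the eigenvalues are $E_j=j+N/2$, $j\ge0$. The eigenfunctions with eigenvalue at most $E_j$ span the space $X_j=\{pe^{-|x|^2/4}:\deg p\le j\}$, of dimension $k_j$.

We fix $j$ and set
$$
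E=E_j+1,\qquad r_0=2\sqrt E=\sqrt{4j+2N+4},\qquad r_1=r_0+\pi.
$$
Let $\vartheta(x)=\frac12\min\{(|x|-r_0)_+,\pi\}$, $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$. We have the localization formula (see \cite{Si})
\begin{equation}\label{ims}
Q_\nu(v)=Q_\nu(\chi_1v)+Q_\nu(\chi_2v)-\frac14\int_{B_{r_1}\setminus B_{r_0}}v^2dx.
\end{equation}

\subsection{The eigenvalues of a ball}
Let $\nu_{\ell,n}$ be the eigenvalue of $B_R$ whose eigenfunctions are $F(|x|)Y(x/|x|)$, where $Y$ is a spherical harmonic of degree $\ell$ and $F$ has $n$ zeros in $(0,R)$. It is increasing in $\ell$ and in $n$, and it is larger than its limit $E_{2n+\ell}$ as $R\to\infty$.

\begin{lemma}\label{order}
For $n\ge1$ we have $\nu_{\ell+2,n-1}<\nu_{\ell,n}$. If $R\ge r_1$, the first $k_j$ eigenvalues of $B_R$ are those with $2n+\ell\le j$, and
$$
\nu_{k_j}(B_R)=\nu_{\ell,n}\le E_j+\tfrac14,\qquad\mbox{where }\ell\in\{0,1\},\ 2n+\ell=j.
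$$
\end{lemma}

\begin{proof}
Let $\nu=\nu_{\ell,n}$. Then $F(r)=r^\ell e^{-r^2/4}f(r^2/2)$, where $f$ is an entire solution to
$$
zf''+(\beta-z)f'+\alpha f=0,\qquad \beta=\ell+N/2,\quad\alpha=(\nu-\beta)/2.
$$
By differentiation, $f'$ solves this equation with parameters $(\alpha-1,\beta+1)$, and $f''-f'$ solves it with parameters $(\alpha-1,\beta+2)$. The latter correspond to the same $\nu$ and to the degree $\ell+2$. Since $z(f''-f')=-\beta f'-\alpha f$, the function $f''-f'$ has alternating signs at the $n+1$ zeros of $f$ in $(0,R^2/2]$. So it has at least $n$ zeros in $(0,R^2/2)$, and Sturm's theorem gives $\nu_{\ell+2,n-1}<\nu$.

Now let $e=E_j+\frac14$ and $v\in X_j$. Then $Q_e(v)\le-\frac14\int v^2$, and $Q_e(\chi_2v)\ge0$ because $r_0^2/4>e$. By \eqref{ims}, $Q_e(\chi_1v)\le0$. The space $\chi_1X_j\subset H^1_0(B_R)$ has dimension $k_j$, so $\nu_{k_j}(B_R)\le e$. The eigenvalues with $2n+\ell>j$ exceed $E_j+1$, and the others are exactly $k_j$ in number. The largest of them is identified by the monotonicity in $\ell$ and by the first assertion.
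\end{proof}

\subsection{A coercivity inequality and consequences}
Let $Tv$ be the $L^2$ orthogonal projection of $\chi_1v$ onto $X_j$, and define
$$
\DD(W)=\left\{\begin{array}{ll}
\frac{1}{4E}|\nabla W|^2+\frac14|W|^2&\mbox{in }B_{r_1}\\[3pt]
|\nabla W|^2+\frac34|W|^2&\mbox{in }\R^N\setminus B_{r_1}.
\end{array}\right.
$$
It is essential that the gradient has coefficient one outside $B_{r_1}$.

\begin{lemma}\label{coercive}
If $\nu\le E_j+\frac14$, $W\in\HH$ and $TW=0$, then $Q_\nu(W)\ge\int_{\R^N}\DD(W)dx$.
\end{lemma}

\begin{proof}
Since $\chi_1W\perp X_j$, we have $Q_0(\chi_1W)\ge E\int(\chi_1W)^2$. We apply this to the fraction $1-\frac1{4E}$ of $Q_0(\chi_1W)$ and use $\nu\le E-\frac34$ to get
$$
Q_\nu(\chi_1W)\ge\int\Big(\frac1{4E}|\nabla(\chi_1W)|^2+\frac12(\chi_1W)^2\Big)dx.
$$
On the support of $\chi_2$ we have $|x|^2/4-\nu\ge\frac34$. The claim follows from \eqref{ims} and from $|\nabla(\chi_1W)|^2+|\nabla(\chi_2W)|^2\ge|\nabla W|^2$.
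\end{proof}

\begin{proposition}\label{criterion}
Let $\nu\le E_j+\frac14$, let $\Omega^*\supset B_{r_1}$ be a bounded open set, and let $U\in H^1_0(\Omega^*;\R^d)$ satisfy $Q_\nu(U)=0$. Suppose that, for some positive continuous function $\omega$,
\begin{itemize}
\item[(a)] $\DD(U)>\omega^2$ a.e. in $\Omega^*$;
\item[(b)] $|Q_\nu(U,W)|\le\int_{\R^N\setminus\Omega^*}\omega|\nabla W|dx$ for every $W\in\HH^d$ such that $\int_{\{W\ne0\}}\omega^2dx<\infty$.
\end{itemize}
Let $\Omega$ be a set with $\int_\Omega\omega^2dx\le\int_{\Omega^*}\omega^2dx$, and let $\widetilde U\in\HH^d$ vanish a.e. outside $\Omega$ and satisfy $T\widetilde U=TU$. Then $\widetilde U\ne0$ and $Q_\nu(\widetilde U)\ge0$, with equality only if $|\Omega\triangle\Omega^*|=0$.
\end{proposition}

\begin{proof}
By (a), $U\ne0$. Then $TU\ne0$ by Lemma \ref{coercive}, so $\widetilde U\ne0$. Let $W=\widetilde U-U$. Since $\nabla W=0$ a.e. outside $\Omega\cup\Omega^*$, condition (b) gives
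$$
2|Q_\nu(U,W)|\le\int_{\R^N\setminus\Omega^*}|\nabla W|^2dx+\int_{\Omega\setminus\Omega^*}\omega^2dx.
$$
Almost everywhere in $\Omega^*\setminus\Omega$ we have $W=-U$ and $\nabla W=-\nabla U$. By Lemma \ref{coercive},
\begin{align*}
Q_\nu(\widetilde U)=Q_\nu(W)+2Q_\nu(U,W)&\ge\int_{\Omega^*\setminus\Omega}\DD(U)dx-\int_{\Omega\setminus\Omega^*}\omega^2dx\\
&\ge\int_{\Omega^*\setminus\Omega}\big(\DD(U)-\omega^2\big)dx\ge0.
\end{align*}
Equality forces $|\Omega^*\setminus\Omega|=0$, and then $|\Omega\setminus\Omega^*|=0$ by the measure constraint.
\end{proof}

\begin{remark}\label{injective}\rm
Suppose $\nu_k(\Omega)\le\nu\le E_j+\frac14$, and let $\mathcal Y$ be the span of the first $k$ eigenfunctions of $\Omega$. Then $Q_\nu\le0$ on $\mathcal Y$, so $T:\mathcal Y\to X_j$ is injective by Lemma \ref{coercive}. If Proposition \ref{criterion} applies to some $\widetilde U\in\mathcal Y^d$, we conclude that $\nu_k(\Omega)=\nu$ and $|\Omega\triangle\Omega^*|=0$.
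\end{remark}

\section{Proof of Theorem \ref{ball}}

\subsection{The case $k=k_j$}
The density of $m_N$ is radially increasing, so $m_N(\Omega)\le m_N(B_R)$ implies $|\Omega|\le|B_R|$. It is therefore enough to prove the second assertion in (i).

Let $\nu=\nu_{k_j}(B_R)$, and let $\ell\in\{0,1\}$ and $F$ be as in Lemma \ref{order}, with $F'(R)=-1$. In $B_R$ we set $U=F(|x|)$ if $\ell=0$ and $U=F(|x|)x/|x|$ if $\ell=1$. We check the assumptions of Proposition \ref{criterion} with $\Omega^*=B_R$ and $\omega=1$.

Condition (b) follows from Green's formula and integration along rays:
$$
|Q_\nu(U,W)|=\Big|\int_{\partial B_R}\partial_rU\cdot W\Big|\le\int_{\partial B_R}|W|\le\int_{\R^N\setminus B_R}|\nabla W|dx.
$$

To prove (a), set $q=r^2/4-\nu$ and $P=-F'-\ell(N-1)F/r$. Then $P=-\partial_rU$ if $\ell=0$ and $P=-\diver\,U$ if $\ell=1$, so $P^2\le N|\nabla U|^2$. The radial equation reads
\begin{equation}\label{system}
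-F'=P+\frac{\ell(N-1)}{r}F,\qquad -P'=qF+\frac{(1-\ell)(N-1)}{r}P,
\end{equation}
with $F(R)=0$ and $P(R)=1$. On $[2\sqrt\nu,R]$ all the coefficients are nonnegative. Hence $F$ and $P$ are nonnegative there and increase as $r$ decreases. In particular $|\nabla U|\ge|F'|\ge P>1$ for $r_1\le r<R$, which is (a) in that region.

For $r\ge r_1$ we have $q\ge(r_1^2-r_0^2)/4\ge\pi\sqrt E$. Since $R-r_1\ge5-\pi>1.8$, \eqref{system} gives
$$
P(r_1)\ge\cosh\big(\sqrt\pi\,E^{1/4}(R-r_1)\big)\ge\frac{\pi^2(1.8)^4}{24}E>4E.
$$
Thus $P>4E$ on $[2\sqrt\nu,r_1]$. On $(0,2\sqrt\nu)$, where $q<0$,
$$
(P^2-qF^2)'=-\frac{2(1-\ell)(N-1)}{r}P^2+\frac{2\ell(N-1)}{r}qF^2-\frac r2F^2\le0.
$$
Therefore $P^2+\nu F^2>16E^2$ on all of $(0,r_1]$. As $\nu\le E$ and $N\le2E$, we get
$$
\DD(U)=\frac{|\nabla U|^2+E|U|^2}{4E}\ge\frac{P^2+\nu F^2}{4EN}>1\qquad\mbox{in }B_{r_1},
$$
and (a) is proved.

Now let $|\Omega|\le|B_R|$ and $\nu_{k_j}(\Omega)\le\nu$. Since $\dim\mathcal Y=\dim X_j$, the map $T:\mathcal Y\to X_j$ of Remark \ref{injective} is onto. We choose $\widetilde U$ with components in $\mathcal Y$ and $T\widetilde U=TU$. Then $\nu_{k_j}(\Omega)=\nu$ and $|\Omega\triangle B_R|=0$.

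\subsection{The case $k_{j-1}<k<k_j$}
By Lemma \ref{order}, applied to $j-1$ and to $j$, we have $\nu:=\nu_k(B_R)=\nu_{\ell,n}$ for exactly one pair $(\ell,n)$, and $2n+\ell=j$. Let $p$ be the number of eigenvalues of $B_R$ below $\nu$. Since $k<k_j$, either $\ell\ge2$, or $\ell=1$ and $k-p\le N-1$. Points have zero capacity, so there is a $p$-dimensional space $Z\subset C_0^\infty(B_R\setminus\{0\})$ on which $Q_\nu$ is negative definite.

Let $R'=R+\delta\eps^N$ and $\Omega_\eps=B_{R'}\setminus\overline{B_\eps(x_0)}$, where $x_0=0$ if $\ell\ge2$ and $x_0=R'e_N$ if $\ell=1$. We fix $\delta>0$ so small that $m_N(\Omega_\eps)\le c$ for all small $\eps$. By Hadamard's formula, the eigenvalue $\nu'$ of $B_{R'}$ with indices $(\ell,n)$ satisfies $\nu'\le\nu-a\eps^N$ for some $a>0$.

The eigenspace of $\nu'$ contains a subspace $Z'$ of dimension $k-p$ whose elements vanish to second order at $x_0$. For $\ell=1$ it is spanned by $F(|x|)x_i/|x|$, $i\le k-p$. Let $\zeta$ be a cut-off function, equal to $1$ in $B_\eps(x_0)$ and supported in $B_{2\eps}(x_0)$, with $|\nabla\zeta|\le2/\eps$. Then $\|\zeta\phi\|_{H^1}^2\le C\eps^{N+2}\|\phi\|_2^2$ for $\phi\in Z'$.

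For $\phi\in Z'$, $\psi\in Z$ and small $\eps$, the function $v=(1-\zeta)\phi+\psi$ belongs to $H^1_0(\Omega_\eps)$. Since $\phi$ is an eigenfunction,
$$
Q_{\nu'}(v)=Q_{\nu'}(\psi-\zeta\phi)\le-a'\|\psi\|_2^2+C\eps^{N+2}\|\phi\|_2^2,
$$
with $a'>0$. Also $\|\phi\|_2\le2\|v\|_2+2\|\psi\|_2$. It follows that these functions $v$ form a space of dimension $k$, on which $Q_{\nu'}(v)\le C\eps^{N+2}\|v\|^2_2$. Hence $\nu_k(\Omega_\eps)\le\nu-a\eps^N+C\eps^{N+2}<\nu$ for small $\eps$. \qed

\section{Proof of Theorem \ref{second}}

In this section $j=1$, $x=(x_1,x')$, $\Pi=\{x_1>0\}$ and $\sigma(x)=e^{|x|^2/4}$, so that $dm_N=\sigma^2dx$.

\subsection{An auxiliary problem in a half-space}
For any $c>0$ consider
\begin{equation}\label{convex}
\nu=\min\{\nu_1(K):\ K\subset\Pi\mbox{ open and convex},\ m_N(K)\le c/2\}.
\end{equation}
Schwarz symmetrization in $x'$ and translation towards $\partial\Pi$ preserve convexity and increase neither $\nu_1$ nor $m_N$. So we may restrict ourselves to bodies of revolution with $0\in\overline K$. Along a minimizing sequence the inradius is bounded from below and the volume from above. Hence the diameter is bounded, and Blaschke's theorem provides a minimizer $K$ of this kind.

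Let $v$ be its positive eigenfunction with $\|v\|_2=1$, extended by zero. Since $K$ is convex, $v$ is Lipschitz, belongs to $H^2(K)$ (see \cite{G}), and is log-concave by \cite{BL}. We write $\Gamma=\partial K\cap\Pi$ and denote by $n$ the outer normal.

The next statement is a variational counterpart of the results of \cite{HS} on convex solutions to Bernoulli problems.

\begin{lemma}\label{bernoulli}
The set $K$ is of class $C^1$ and $m_N(K)=c/2$. There is $\gamma>0$, with $\gamma^2\le8\nu/c$, such that
$$
|\nabla v|\ge\gamma\sigma\quad\mbox{a.e. on }\partial K,\qquad|\nabla v|=\gamma\sigma\quad\mbox{a.e. on }\Gamma.
$$
\end{lemma}

\begin{proof}
The maps $\Phi_\eps(x)=(e^\eps x_1,e^{2\eps}x')$ preserve $\Pi$ and convexity. Their generator $X=(x_1,2x')$ is tangent to $\partial\Pi$. On $\Gamma$ we have $X\cdot n>0$. Indeed, $x\cdot n$ and $x'\cdot n'$ are nonnegative, and if both vanished a supporting hyperplane would contain the axis of $K$.

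The Rayleigh quotient of $f\circ\Phi_\eps^{-1}$ is
$$
\mathcal R(\eps,f)=\frac{e^{-2\eps}\|\partial_1f\|_2^2+e^{-4\eps}\|\nabla'f\|_2^2+\frac14e^{2\eps}\|x_1f\|_2^2+\frac14e^{4\eps}\|x'f\|_2^2}{\|f\|_2^2}.
$$
By Rellich's identity, $\partial_\eps\mathcal R(0,v)=-\int_\Gamma|\nabla v|^2X\cdot n$. This is negative, since otherwise $v$ would solve its equation in all of $\Pi$, against the strong maximum principle. In particular $m_N(K)=c/2$. Define $\gamma$ by
\begin{equation}\label{gamma}
\int_\Gamma|\nabla v|^2X\cdot n=\gamma^2\int_\Gamma\sigma^2X\cdot n.
\end{equation}
The last integral is the derivative of $m_N(\Phi_\eps K)$ at $\eps=0$ and is at least $c/2$. The left-hand side is at most $4\nu$. So $\gamma^2\le8\nu/c$.

Fix $0<p<\gamma$ and let $K_t=\{v>pt\sigma\}$, which is convex by log-concavity. We claim that
\begin{equation}\label{near}
\mathrm{dist}(y,K_t)\le t\qquad\mbox{for all }y\in\overline K\mbox{ and all small }t>0.
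\end{equation}
Suppose not. Then, along a sequence $t\to0$, there are unit vectors $\theta$ with the following property. Setting $s(x)=\sup_{y\in K_t}y\cdot\theta+t-x\cdot\theta$, the cap $S=K\cap\{s<0\}$ is nonempty. The larger cap $D=K\cap\{s<t\}$ has thickness $o(1)$, because $K_t$ increases to $K$, and $v\le pt\sigma$ on $\{s=t\}$. In $\{s\le t\}$ define
$$
h=p\,\sigma\,\big((1+Ct)s_+-Cs_+^2\big).
$$
If $C$ is large, depending only on $K$, and $t$ is small, then $-\Delta h+(|x|^2/4-\nu)h\ge0$ in $K\cap\{0<s<t\}$. Let $w=(v-h)_+$ in $D$ and $w=0$ elsewhere. Then $w\in H^1_0(D)$ and $w=v$ in $S$. Using the equation for $v$ and integrating by parts, we get
$$
Q_\nu(w)=-Q_\nu(h,w)\le p(1+Ct)\int_{\{s=0\}}\sigma v\le p(1+Ct)\int_S|\partial_\theta(\sigma v)|dx.
$$
Since $D$ is thin, the one-dimensional Poincar\'e inequality gives
$$
\int_S|\partial_\theta(\sigma v)|dx\le(1+o(1))\int_S\sigma|\nabla v|dx,\qquad\int_D|\nabla w|^2dx\le(1+o(1))Q_\nu(w).
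$$
By the Cauchy-Schwarz inequality, $Q_\nu(w)\le(p^2+o(1))m_N(S)$.

The function $\tilde v=v-w$ belongs to $H^1_0(K')$, where $K'=K\cap\{s>0\}$ is convex. It tends to $v$ in $H^1$, and $Q_\nu(\tilde v)=Q_\nu(w)$. Choose $\eps$ such that $m_N(\Phi_\eps K')=c/2$. By \eqref{gamma},
$$
\mathcal R(\eps,\tilde v)\le\nu+(p^2-\gamma^2+o(1))m_N(S)<\nu.
$$
This contradicts \eqref{convex} and proves \eqref{near}.

Almost every $y\in\partial K$ has a tangent plane and is a Lebesgue point for the trace of $\nabla v\in H^1(K)$. As $v$ is Lipschitz, at such a point $\sup_{B_t(y)}v\le(|\nabla v(y)|+o(1))t$. By \eqref{near}, $|\nabla v(y)|\ge p\sigma(y)$. Letting $p\to\gamma$ we get the first assertion on $|\nabla v|$, and \eqref{gamma} gives the second.

Finally, suppose that $K$ has two supporting hyperplanes at a point $y$. Then $K$ lies in a wedge of opening less than $\pi$. In polar coordinates $(\varrho,\phi)$ around its edge, $C\varrho^{\alpha}\cos(\beta\phi)$ is an upper barrier for $v$, if $1<\alpha<\beta$ are close to $1$ and $C$ is large. So $\sup_{B_t(y)}v=o(t)$, against \eqref{near}. Hence $K$ is $C^1$.
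\end{proof}

\subsection{The gradient bound for large $c$}
Let $\bar x=(-x_1,x')$ and $U(x)=v(x)-v(\bar x)$. Let $\Omega^*$ be the interior of the closure of $K\cup K^-$.

\begin{lemma}\label{large}
If $c$ is large, then $\nu\le E_1+\frac14$, $B_{r_1}\subset\Omega^*$, and $\DD(U)>\gamma^2\sigma^2$ a.e. in $\Omega^*$.
\end{lemma}

\begin{proof}
Let $c\to\infty$. Comparison with half-balls shows that $\nu\to E_1$, the first eigenvalue of $\Pi$. Hence $\gamma\to0$, and $v$ converges in $\HH$ to the normalized eigenfunction $v_\infty=a(x_1)_+e^{-|x|^2/4}$ of $\Pi$. By convexity, every compact subset of $\Pi$ is eventually contained in $K$.

The radius of the disk $\overline K\cap\partial\Pi$ tends to infinity. Otherwise, along a subsequence, there is a nonnegative $\zeta\in C_0^\infty(\R^N)$ which vanishes on these disks but not on all of $\partial\Pi$. Then $-Q_\nu(v,\zeta)=\gamma\int_\Gamma\sigma\zeta\to0$, because convex surfaces have locally bounded area. But the limit is $\int_{\partial\Pi}|\nabla v_\infty|\zeta>0$.

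Thus $B_{r_1+1}\subset\Omega^*$ for large $c$. In this ball $U$ solves the eigenvalue equation, so $U\to ax_1e^{-|x|^2/4}$ in $C^2(\overline B_{r_1})$. For large $c$ it follows that $\DD(U)>\gamma^2\sigma^2$ in $B_{r_1}$, and that
\begin{equation}\label{sphere}
|\nabla v|>\gamma\sigma,\qquad x\cdot\nabla v\le-v\qquad\mbox{on }\Pi\cap\partial B_{r_1}.
\end{equation}
For the last inequality we use that $U$ is odd, so that $U/x_1$ converges in $C^1$. Since $\log v$ is concave along rays, $x\cdot\nabla v\le-v$ in all of $G=K\setminus\overline B_{r_1}$.

It remains to show that $|\nabla v|\ge\gamma\sigma$ in $G$. By Lemma \ref{bernoulli} and \eqref{sphere},
$$
\psi=\Big(1-\frac{|\nabla v|^2}{\gamma^2\sigma^2}\Big)_+\in H^1_0(G).
$$
By log-concavity, $D^2v$ is nonpositive on vectors orthogonal to $\nabla v$. Hence, in $G$,
$$
D^2v(\nabla v,\nabla v)\ge|\nabla v|^2\Delta v=|\nabla v|^2\Big(\frac{|x|^2}4-\nu\Big)v\ge0.
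$$
Together with $x\cdot\nabla v\le0$, this gives $\nabla v\cdot\nabla\psi\le0$. For $M$ large,
$$
\diver\big(e^{M|x|^2}\nabla v\big)\le e^{M|x|^2}\Big(\frac{|x|^2}4-\nu-2M\Big)v<0\qquad\mbox{in }G.
$$
Therefore
$$
0\ge\int_Ge^{M|x|^2}\nabla v\cdot\nabla\psi\,dx=-\int_G\psi\,\diver\big(e^{M|x|^2}\nabla v\big)dx,
$$
which forces $\psi=0$.
\end{proof}

\subsection{Conclusion}
We apply Proposition \ref{criterion} with $\omega=\gamma\sigma$. Condition (a) is Lemma \ref{large}.

To check (b), let $Z(x)=W(x)-W(\bar x)$ in $\Pi$ and $Z=0$ elsewhere. Then $Z\in\HH$ and
$$
Q_\nu(U,W)=Q_\nu(v,Z)=-\gamma\int_\Gamma\sigma Z.
$$
The function $\varrho=\mathrm{dist}(\cdot,K)$ is convex and $x\cdot\nabla\varrho\ge0$, because $0\in\overline K$. Hence $\diver(\sigma\nabla\varrho)\ge0$ outside $\overline K$. We apply the divergence theorem to $|Z|\sigma\nabla\varrho$ in $\{\varrho>\eps\}$ and let $\eps\to0$ to get
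$$
\int_\Gamma\sigma|Z|\le\int_{\Pi\setminus K}\sigma|\nabla Z|dx\le\int_{\R^N\setminus\Omega^*}\sigma|\nabla W|dx.
$$
This is (b).

Testing with $v(x)$ and $v(\bar x)$ gives $\nu_2(\Omega^*)\le\nu$, and $m_N(\Omega^*)=c$. Now let $m_N(\Omega)\le c$ and $\nu_2(\Omega)\le\nu$. By Remark \ref{injective}, $T\mathcal Y$ is a two-dimensional subspace of $X_1$. So it contains a function $(\xi\cdot x)e^{-|x|^2/4}$ with $\xi\ne0$. By symmetry, $TU$ is a multiple of $x_1e^{-|x|^2/4}$, and $T$ commutes with rotations. After rotating $\Omega$ we therefore find $\widetilde U\in\mathcal Y$ with $T\widetilde U=TU$. We conclude that $\nu_2(\Omega)=\nu$ and $|\Omega\triangle\Omega^*|=0$.

Since $K$ is $C^1$, it is tangent to $\partial\Pi$ along the rim of the disk $\overline K\cap\partial\Pi$, which gives the cusp. \qed

\section{A rearrangement inequality}

From now on $\LL$ is the operator \eqref{general}, and rearrangements are taken with respect to the Lebesgue measure. We write $\Lambda=\Lambda_\tau$, so that
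$$
\Lambda(s)=\min_{\phi\in H_0^1(B)}\frac{\int_B|\nabla\phi|^2e^{-\tau|x|}dx}{\int_B\phi^2e^{-\tau|x|}dx},
$$
where $B$ is the centered ball of volume $s$. The positive minimizer is radial and its gradient vanishes only at the origin.

\begin{lemma}\label{convexity}
The function $\Lambda$ is strictly decreasing and strictly convex.
\end{lemma}

\begin{proof}
Multiplication by $e^{-\tau|x|/2}$ transforms the operator into $-\Delta+\frac{\tau^2}{4}-\frac{(N-1)\tau}{2|x|}$. Let $y_\tau$ be its positive radial eigenfunction in $B_1$, with $y_\tau'(1)=-1$. By Hadamard's formula and scaling, the derivative of the eigenvalue with respect to the radius $R$ is
$$
-|\partial B_1|\,R^{-3}\Big(\int_{B_1}y_{\tau R}^2\,dx\Big)^{-1}.
$$
For $a<a'$ the Wronskian $\mathcal W=r^{N-1}(y_{a'}'y_a-y_a'y_{a'})$ vanishes at $0$ and at $1$, and
$$
\mathcal W'=r^{N-1}\Big(\mathrm{const}-\frac{(N-1)(a'-a)}{2r}\Big)y_ay_{a'}.
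$$
The bracket is increasing, so $\mathcal W\le0$. Hence $y_{a'}/y_a$ is nonincreasing with limit $1$ at $r=1$, and $y_{a'}\ge y_a$. The eigenvalue is thus a strictly decreasing and strictly convex function of $R$. As $R$ is a concave increasing function of $s$, the lemma follows.
\end{proof}

Let $\omega_N=|B_1|$ and
$$
g(s)=e^{-\tau(s/\omega_N)^{1/N}},\qquad G(s)=\int_0^sg,\qquad I(s)=N\omega_N^{1/N}s^{1-1/N}.
$$
Note that $-g'=\tau g/I$. For a real $u\in L^2(\Omega)$, let $\mu(t)=|\{u>t\}|$, let $u^\bigstar$ be the Schwarz symmetrization of $u_+$, and set
$$
J(u)=\int(u^\bigstar)^2e^{-\tau|x|}dx=\int_0^\infty2t\,G(\mu(t))\,dt.
$$
Since symmetrization is a contraction, $J^{1/2}$ is Lipschitz on $L^2$.

For $t>0$ let $\bar g(t)$ be the mean value of $g$ on $[\mu(t),\mu(t^-)]$. It is nondecreasing, and equals $g(\mu(t))$ except for countably many $t$. We define $w_u=\bar g(u)$ in $\{u>0\}$ and $w_u=0$ elsewhere. The decreasing rearrangement of $w_u$ on $(0,\mu(0))$ is obtained by averaging $g$ over the intervals where that of $u$ is constant. Hence $\int_Sw_u\le G(|S|)$ for every measurable $S$, with equality for $S=\{u>t\}$. By the layer-cake formula,
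\begin{equation}\label{support}
J(\tilde u)\ge\int_\Omega w_u\tilde u_+^2\,dx\quad\mbox{for every }\tilde u\in L^2(\Omega),\qquad J(u)=\int_\Omega w_uu^2dx.
\end{equation}

The next proof uses Talenti's level set method \cite{Ta}. For the weight $g$, and for the differentiation of rearranged quantities in parabolic problems, see \cite{ALT,MR}.

\begin{proposition}\label{static}
Let $u\in H^1_0(\Omega)$ be real, with $u_+\ne0$ and $\LL u\in L^2(\Omega)$. Then
$$
\int_\Omega w_u\,u\,\LL u\,dx\ge\Lambda(|\{u>0\}|)\,J(u).
$$
If equality holds, $u_+$ is a translate of an eigenfunction for $\Lambda(|\{u>0\}|)$.
\end{proposition}

\begin{proof}
Let $h=\LL u-b\cdot\nabla u-Vu\in L^2(\Omega)$ and $F(t)=\int_{\{u>t\}}h$. We test with $\min\{(u-t)_+,t'-t\}$, where $0<t<t'$. The term containing $b_0$ vanishes, and we get
$$
\int_t^{t'}F=\int_{\{t<u<t'\}}A\nabla u\cdot\nabla u\,dx\ge\int_{\{t<u<t'\}}|\nabla u|^2dx.
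$$
Taking one-sided limits, $\int_{\{u>t\}}h\ge0$ and $\int_{\{u\ge t\}}h\ge0$ for every $t>0$. Let $P(t)$ be the perimeter of $\{u>t\}$. The coarea formula and the Cauchy-Schwarz and isoperimetric inequalities give
\begin{equation}\label{talenti}
I(\mu)^2\le P^2\le F\,|\mu'|\qquad\mbox{for a.e. }t\in(0,\sup u).
\end{equation}

The function $\Psi(t)=t\bar g(t)$ is nondecreasing and $0\le\Psi(t)\le t$. Its singular part is a superposition of indicators of half-lines, so it gives a nonnegative contribution to $\int h\Psi(u_+)$. Hence
$$
\int_\Omega h\,\Psi(u_+)dx\ge\int_0^{\sup u}F\Psi'dt.
$$
By \eqref{talenti} and the equation for $g$, almost everywhere we have
$$
F\Psi'=g(\mu)F+\tau\,t\,g(\mu)\frac{F|\mu'|}{I(\mu)}\ge g(\mu)F+\tau\Psi P.
$$
On the other hand, $|\int\Psi(u_+)b\cdot\nabla u|\le\tau\int\Psi P\,dt$ by the coarea formula, and $Vu\Psi(u_+)\ge0$. Since $\Psi(u_+)=w_uu$, we obtain
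$$
\int_\Omega w_u\,u\,\LL u\,dx\ge\int_0^{\sup u}g(\mu)F\,dt\ge\int_0^{\sup u}\frac{g(\mu)I(\mu)^2}{|\mu'|}dt=\int|\nabla u^\bigstar|^2e^{-\tau|x|}dx.
$$
The last integral is at least $\Lambda(|\{u>0\}|)J(u)$.

In the case of equality, $u^\bigstar$ is an eigenfunction and both inequalities in \eqref{talenti} are equalities. So the level sets are balls, $u_+$ has bounded support, and $\int|\nabla u_+|^2\le\int F\,dt=\int|\nabla u^\bigstar|^2$. The critical set of $u^\bigstar$ in its support has measure zero. By the Brothers-Ziemer theorem \cite{BZ}, $u_+$ is a translate of $u^\bigstar$.
\end{proof}

\section{Proof of Theorem \ref{krahn}}

Set $c=|\Omega|$. The configuration described in the statement clearly gives equality.

\subsection{Nonreal eigenvalues}
We show that every eigenvalue $\alpha+i\beta$ with $\beta\ne0$ satisfies $\alpha>\Lambda(c/2)$. By conjugation we may assume $\beta>0$. Let $\varphi$ be an eigenfunction and set
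$$
u_\theta=\RE(e^{-i\theta}\varphi),\qquad J_\theta=J(u_\theta),\qquad m_\theta=|\{u_\theta>0\}|.
$$
Then $\LL u_\theta=\alpha u_\theta-\beta\,\partial_\theta u_\theta$ and $u_{\theta+\pi}=-u_\theta$. The function $J_\theta$ is Lipschitz and $2\pi$-periodic. By \eqref{support}, wherever it is differentiable its derivative is $2\int w_{u_\theta}u_\theta\,\partial_\theta u_\theta$. Proposition \ref{static} then yields
\begin{equation}\label{ode}
\frac\beta2\,\frac{dJ_\theta}{d\theta}\le\big(\alpha-\Lambda(m_\theta)\big)J_\theta\qquad\mbox{a.e. in }\{J_\theta>0\}.
\end{equation}
If $J_\theta$ vanished for some $\theta$, it would vanish identically, by Gronwall's lemma and periodicity. Then $u_\theta\le0$ and $-u_\theta\le0$ for all $\theta$, which is impossible. So $u_\theta$ changes sign for every $\theta$.

We divide \eqref{ode} by $J_\theta$ and integrate over a period. Since $m_\theta+m_{\theta+\pi}\le c$, Lemma \ref{convexity} gives
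$$
\alpha\ge\frac1{2\pi}\int_0^\pi\big(\Lambda(m_\theta)+\Lambda(m_{\theta+\pi})\big)d\theta\ge\Lambda(c/2).
$$

Suppose that $\alpha=\Lambda(c/2)$. Then, for a.e. $\theta$, we have $m_\theta=c/2$ and equality holds in Proposition \ref{static} for $\pm u_\theta$. Up to a null set, $\Omega$ is therefore the union of two disjoint balls of volume $c/2$, and these balls do not depend on $\theta$. Let $z_1,z_2$ be the corresponding translates of the eigenfunction for $\Lambda(c/2)$. Then $u_\theta=a_1(\theta)z_1+a_2(\theta)z_2$ for a.e. $\theta$, and hence for all $\theta$, with continuous coefficients. Since $a_1(\theta+\pi)=-a_1(\theta)$, the coefficient $a_1$ has a zero. There $u_\theta$ does not change sign, a contradiction.

\subsection{Real eigenvalues}
We may now assume that all the eigenvalues with real part at most $\RE\lambda_2(\LL)$ are real. We claim that there are real eigenfunctions $u_1,u_2$, with eigenvalues at most $\lambda_2(\LL)$, whose positive parts are nonzero and live on disjoint sets.

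If some such eigenfunction $u$ changes sign, we take $u_1=u$ and $u_2=-u$. Otherwise we use that $\LL$ is the direct sum of its restrictions to the connected components of $\Omega$. On a component, the semigroup is positive and irreducible \cite[Chapter 4]{O} and the resolvent is compact. By the Krein-Rutman theorem (see \cite[Chapter C-III]{Na}), only one eigenvalue of the component has a nonnegative eigenfunction, and it is algebraically simple. So two different components carry an eigenvalue not larger than $\lambda_2(\LL)$, and the claim follows.

By Proposition \ref{static} and \eqref{support},
$$
\lambda_2(\LL)\ge\max_{i=1,2}\Lambda(|\{u_i>0\}|)\ge\Lambda(c/2),
$$
which proves \eqref{ks}.

If equality holds, both sets $\{u_i>0\}$ have volume $c/2$ and equality holds in Proposition \ref{static}. Hence they are two disjoint equal balls filling $\Omega$ up to a null set, and $(u_i)_+$ is a translate of a radial eigenfunction. When $\LL=-\Delta+b\cdot\nabla$, comparing the two equations satisfied by $u_i$ gives $b\cdot\nabla u_i=-\tau|\nabla u_i|$ a.e. in the $i$-th ball. Since $|b|\le\tau$, this means $b=\tau(x-y_i)/|x-y_i|$. \qed

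\begin{thebibliography}{99}
\bibitem{AC} H.~W. Alt, L.~A. Caffarelli, Existence and regularity for a minimum problem with free boundary, J. Reine Angew. Math. 325 (1981), 105--144.
\bibitem{ALT} A. Alvino, P.-L. Lions, G. Trombetti, Comparison results for elliptic and parabolic equations via Schwarz symmetrization, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 37--65.
\bibitem{Be} A. Berger, The eigenvalues of the Laplacian with Dirichlet boundary condition in $\R^2$ are almost never minimized by disks, Ann. Global Anal. Geom. 47 (2015), 285--304.
\bibitem{BCHT} B. Brandolini, F. Chiacchio, A. Henrot, C. Trombetti, Existence of minimizers for eigenvalues of the Dirichlet-Laplacian with a drift, J. Differential Equations 259 (2015), 708--727.
\bibitem{BL} H.~J. Brascamp, E.~H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, J. Funct. Anal. 22 (1976), 366--389.
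\bibitem{BMP} F. Brock, A. Mercaldo, M.~R. Posteraro, On isoperimetric inequalities with respect to infinite measures, Rev. Mat. Iberoam. 29 (2013), 665--690.
\bibitem{BZ} J.~E. Brothers, W.~P. Ziemer, Minimal rearrangements of Sobolev functions, J. Reine Angew. Math. 384 (1988), 153--179.
\bibitem{B} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian, Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.
\bibitem{DZ} G. Dai, L. Zhao, Local minimizers of higher Dirichlet eigenvalues, arXiv:2611.38627.
\bibitem{G} P. Grisvard, Elliptic problems in nonsmooth domains, Pitman, 1985.
\bibitem{HNR} F. Hamel, N. Nadirashvili, E. Russ, Rearrangement inequalities and applications to isoperimetric problems for eigenvalues, Ann. of Math. 174 (2011), 647--755.
\bibitem{H} A. Henrot, Extremum problems for eigenvalues of elliptic operators, Birkh\"auser, 2006.
\bibitem{HS} A. Henrot, H. Shahgholian, Existence of classical solutions to a free boundary problem for the $p$-Laplace operator. I. The exterior convex case, J. Reine Angew. Math. 521 (2000), 85--97.
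\bibitem{KS} R.~V. Kohn, G. Strang, Optimal design and relaxation of variational problems, I, Comm. Pure Appl. Math. 39 (1986), 113--137.
\bibitem{KL} D. Kriventsov, F. Lin, Regularity for shape optimizers: the degenerate case, Comm. Pure Appl. Math. 72 (2019), 1678--1721.
\bibitem{MP} D. Mazzoleni, A. Pratelli, Existence of minimizers for spectral problems, J. Math. Pures Appl. 100 (2013), 433--453.
\bibitem{MTV} D. Mazzoleni, B. Trey, B. Velichkov, Regularity of the optimal sets for the second Dirichlet eigenvalue, arXiv:2010.00441.
\bibitem{MR} J. Mossino, J.-M. Rakotoson, Isoperimetric inequalities in parabolic equations, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 13 (1986), 51--73.
\bibitem{Na} R. Nagel (ed.), One-parameter semigroups of positive operators, Lecture Notes in Math. 1184, Springer, 1986.
\bibitem{O} E.~M. Ouhabaz, Analysis of heat equations on domains, Princeton University Press, 2005.
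\bibitem{RCBM} C. Rosales, A. Ca\~nete, V. Bayle, F. Morgan, On the isoperimetric problem in Euclidean space with density, Calc. Var. Partial Differential Equations 31 (2008), 27--46.
\bibitem{Si} B. Simon, Semiclassical analysis of low lying eigenvalues. I, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.
\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976), 697--718.
\bibitem{WK} S.~A. Wolf, J.~B. Keller, Range of the first two eigenvalues of the Laplacian, Proc. Roy. Soc. London Ser. A 447 (1994), 397--412.
\end{thebibliography}

\end{document}
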